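\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\WW}{\mathbf{W}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title[Nonlinear Markovian Embeddings of Gaussian Noise]{Nonlinear Markovian Embeddings of Gaussian Noise with Applications to Power-Law Memory}
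\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which stationary Gaussian processes are functions of a finite-dimensional diffusion. A linear diffusion can only produce a rational spectral density. We show that smooth nonlinear diffusions produce much more. For a completely monotone covariance with three one-sided derivatives at the origin, an exact nondegenerate embedding exists if and only if the covariance is integrable, and four dimensions then suffice. In particular, the noise with covariance $(1+|t|)^{-\alpha}$ has such an embedding exactly when $\alpha>1$. We also give a necessary and a sufficient spectral condition, differing by one logarithm, for a Gaussian sequence to be a function of a Harris chain. Between the two conditions the answer can depend on the sign of the correlations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

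\subsection{Motivation}

A common first step in the study of a system driven by colored noise is to write the noise as a function of a Markov process. For Gaussian noise the linear theory is complete. A purely nondeterministic stationary Gaussian process is a linear function of a finite-dimensional Ornstein--Uhlenbeck process if and only if its spectral density is rational \cite{Doob,LP}. Its covariance then decays exponentially. Noises with power-law covariance are therefore either lifted to infinite dimension \cite{CC,GHMN} or approximated by finitely many modes \cite{Kup,AE}.

However, the hidden process need not be Gaussian just because its output is. This leads to the nonlinear stochastic realization problem (see \cite{LMP}): which processes are outputs of a finite-dimensional nonlinear diffusion? To our knowledge, it has not been decided whether any Gaussian process with a non-rational spectral density is the output of a smooth, nondegenerate one.

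In discrete time one asks which stationary sequences are functions of a Harris recurrent Markov chain. Berbee and Bradley \cite{BB} showed that even very strong mixing does not guarantee this. Regenerative representations are known for chains on discrete alphabets that depend weakly enough on the distant past \cite{Lal,Ber,CFF}, but these results do not cover the unbounded dependence present in Gaussian sequences. The mixing properties of Gaussian sequences have well-known spectral descriptions \cite{IR,PK}, and it is natural to look for one of Markov representability.

\subsection{Definitions and Models}

Throughout, $(\xi_t)_{t\in\RR}$ is a real, centered, non-zero stationary Gaussian process with continuous covariance $K$. Its spectral density, when it exists, is $f=\widehat K$, where $\widehat g(\omega)=\int g(t)e^{-i\omega t}dt$. Likewise, $(Y_n)_{n\in\ZZ}$ is a real, centered, non-zero stationary Gaussian sequence with covariance $r$ and spectral density $f(\omega)=\sum_n r(n)e^{-in\omega}$.

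\begin{defn}
A {\it Markovian embedding} of $\xi$ is a stationary solution of an SDE
\begin{equation}\label{sde}
dX_t=A_0(X_t)\,dt+\sum_{j=1}^k A_j(X_t)\circ dB^j_t,
\end{equation}
with $C^\infty$ vector fields on a finite-dimensional manifold, together with a Borel function $G$ such that $(G(X_t))$ has the finite-dimensional distributions of $\xi$. The embedding is {\it nondegenerate} if the parabolic H\"ormander condition holds at one point, at least, of the support of the stationary law. This means that the ideal generated by $A_1,\dots,A_k$ in the Lie algebra generated by $A_0,\dots,A_k$ spans the tangent space at that point.
\end{defn}

\begin{defn}
A {\it Harris representation} of $Y$ is a stationary Harris recurrent Markov chain $X$ on a standard Borel space, together with a Borel function $G$ such that $(G(X_n))$ has the law of $Y$.
\end{defn}

Some regularity must be required of $X$, since the entire past of a process is a Markov state and can be encoded measurably in one real number.

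\begin{ex}\label{ex}{\it Three noise models with slowly decaying correlations.}
\begin{itemize}
\item[(M1)] The completely monotone covariances
\begin{equation}\label{cm}
K(t)=\int_{[0,\infty)}e^{-\lambda|t|}\mu(d\lambda),\qquad 0<\int(1+\lambda^3)\,\mu(d\lambda)<\infty.
\end{equation}
The moment condition only restricts $K$ near $t=0$. The class contains $(1+|t|)^{-\alpha}$ and the kernels $\sum_{k\ge1} k^{-1-\alpha\beta}e^{-|t|/k^\beta}$ of \cite{GHMN}, for all $\alpha,\beta>0$.
\item[(M2)] The sequences with a continuous, strictly positive spectral density and $r(n)=O(|n|^{-\alpha})$. No sign condition is imposed.
\item[(M3)] The two covariances
\[
K_\pm(t)=e^{-|t|}\pm\epsilon k(t),\qquad k(t)=\int_0^{1/2}e^{-\lambda|t|}\,|\log\lambda|^{-3/2}d\lambda .
\]
Here $k$ is integrable and $\widehat k(\omega)\le C/(1+\omega^2)$. We take $\epsilon>0$ so small that $\widehat K_\pm(\omega)\ge 1/(1+\omega^2)$.
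\end{itemize}
\end{ex}

\noindent{\bf Notation.} For a function $g$ on the circle or the line, let $g=\sum_{j\ge0}g_j$ be a smooth, symmetric Littlewood--Paley decomposition. The Fourier transform of $g_j$ is supported in $\{2^{j-2}\le|t|\le2^j\}$ for $j\ge1$ and in $[-1,1]$ for $j=0$. We set
\[
\BB=\Big\{g:\sum_j2^j\|g_j\|_{L^1}<\infty\Big\},\qquad
\BB_{\log}=\Big\{g:\sum_j(1+j)2^j\|g_j\|_{L^1}<\infty\Big\}.
\]
Thus $\BB$ is the Besov space $B^1_{1,1}$. On the circle it is a Banach algebra whose elements have absolutely summable Fourier coefficients \cite{Pbook}. We write $\WW_y$ for Wiener measure started at $y$, and $\WW=\int\WW_y\,dy$.

\subsection{Goals, Organization and Summary of Results}

\noindent{\bf Goals.} We aim to decide the embedding problem for the whole class (M1), and to locate the boundary of Markov representability for general spectral densities. All representations are exact equalities in law.

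\medskip
\noindent{\bf Organization.} Section \ref{s:appl} gives the consequences of our theorems for the models of Example \ref{ex}. Section \ref{s:nec} proves necessary conditions. Section \ref{s:reg} constructs times at which a Gaussian noise forgets its past, and Section \ref{s:emb} uses them to obtain the embedding. Section \ref{s:concl} collects conclusions and limitations. Appendix \ref{a:thm} states a realization theorem for a class of Markov renewal processes, and Appendix \ref{a:proof} proves it.

\medskip
\noindent{\bf Summary of the Main Results.}
\begin{itemize}
\item Theorem \ref{t:emb} shows that every noise in a large class is a coordinate of a smooth hypoelliptic diffusion in dimension four.
\item Theorem \ref{t:nec} shows that either kind of representation forces the canonical correlations between past and future of the sampled noise to be summable. The classical requirement of absolute regularity only makes them square summable \cite{IR}. The theorem also gives a second, one-sided obstruction.
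\item Theorem \ref{t:harris} gives a Harris representation when $f=|p|^2/g$, with $p$ a polynomial and $g\in\BB_{\log}$ positive. The same condition with $\BB$ in place of $\BB_{\log}$ is necessary.
\item Corollaries \ref{c:cm}--\ref{c:sign} settle the three models.
\end{itemize}

Several ingredients come from earlier work. Expanding a Gibbs weight into a Poisson process of time intervals, whose gaps are renewal times, is the method of Mukherjee and Varadhan for the polaron \cite{MV}; see also \cite{BP}. We sample the intervals conditionally on the noise, as in the Edwards--Sokal coupling \cite{ES}. The passage from canonical correlations to Besov spaces is a theorem of Peller \cite{Pel,PK}. The diffusion is built from a baker's transformation and a Doob transform.

\section{Application to Power-Law Noise Models}\label{s:appl}

\begin{cor}\label{c:cm}
For a noise in the class {\rm(M1)}, the following are equivalent:
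\begin{itemize}
\item[(a)] $\int_0^\infty K(t)\,dt<\infty$;
\item[(b)] $\xi$ has a nondegenerate Markovian embedding;
\item[(c)] $\xi$ has a nondegenerate Markovian embedding on $\RR\times\mathcal N$, where $\mathcal N$ is a three-dimensional manifold and $G$ is the first coordinate.
\end{itemize}
\end{cor}

\begin{proof}
Proposition \ref{p:class}(i) and Theorem \ref{t:emb} show that (a) implies (c). Clearly (c) implies (b). Under (b), Lemma \ref{l:minor} and Theorem \ref{t:nec}(i) give $\sum_nK(n)<\infty$. Since $K$ is monotone on $[0,\infty)$, (a) follows.
\end{proof}

\noindent{\bf Discussion.} The noise with covariance $(1+|t|)^{-2}$ needs infinitely many linear modes, but four nonlinear ones reproduce it exactly. Hence any smooth equation $\dot x=F(x,\xi_t)$ driven by it is a part of a finite-dimensional SDE. If $K$ is also the friction kernel of a generalized Langevin equation, then (a) says that the total friction is finite. The threshold for embedding is thus the threshold between normal diffusion and subdiffusion.

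For covariances of arbitrary sign the critical exponent moves from $1$ to $3/2$.

\begin{cor}\label{c:32}
If $\alpha>3/2$, every sequence in the class {\rm(M2)} has a Harris representation. For $\alpha=3/2$, some sequences in the class have none.
\end{cor}

\begin{proof}
If $\alpha>3/2$, then $f$ lies in the Sobolev space $H^s$ for some $s>1$. So does $g=1/f$. Hence $\|g_j\|_{L^1}=O(2^{-js})$, and Theorem \ref{t:harris} applies.

Now let $r(0)=1$ and $r(\pm n)=\epsilon\,\varsigma_nn^{-3/2}$ for $n\ge1$, where the $\varsigma_n$ are independent fair signs and $\epsilon$ is so small that $f\ge1/2$. Then $\|f_j\|_{L^2}\asymp2^{-j}$ for large $j$, and $\EE\|f_j\|_{L^4}^4=O(2^{-4j})$. By the Markov and H\"older inequalities, $\|f_j\|_{L^1}\ge c2^{-j}$ with probability at least $1/2$. For some choice of signs this holds for infinitely many $j$. Then $f\notin\BB$, and Theorem \ref{t:nec}(i) rules out a representation.
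\end{proof}

\begin{cor}\label{c:sign}
In the model {\rm(M3)}, the noise with covariance $K_+$ has a nondegenerate Markovian embedding, and the noise with covariance $K_-$ has none.
\end{cor}

\begin{proof}
Corollary \ref{c:cm} covers $K_+$. For $r(n)=K_-(n)$, the numbers $\delta_j$ of Theorem \ref{t:nec}(ii) satisfy
\[
\delta_j=-\sum_n\min(1,2^{-j}|n|)\,r(n)\ge\epsilon\sum_{n\ge2^j}k(n)-O(2^{-j}).
\]
The last sum is at least $e^{-1}\int_0^{2^{-j}}\lambda^{-1}|\log\lambda|^{-3/2}d\lambda\asymp j^{-1/2}$. Thus $\sum_j(\delta_j)_+^2=\infty$.
\end{proof}

\begin{rem}
We have $K_-=2e^{-|t|}-K_+$, and both $e^{-|t|}$ and $K_+$ are embeddable. So embeddability cannot be characterized by membership of $f$ in a linear function space. The same identity shows that the sampled spectral density of $K_-$ is a positive element of $\BB$. Hence part (ii) of Theorem \ref{t:nec} does not follow from part (i).
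\end{rem}

\section{Necessary Conditions for a Markov Representation}\label{s:nec}

Both kinds of representation enter only through the following property.

\begin{ass}\label{as:minor}
The Gaussian sequence is $Y_n=G(X_n)$, where $X$ is a stationary Markov chain on a standard Borel space with kernel $P$ and stationary law $\pi$. There are $m\ge1$, $\epsilon>0$, a probability measure $\nu$ and a set $\mathcal C$ with $\pi(\mathcal C)>0$ such that $P^m(x,\cdot)\ge\epsilon\nu$ for all $x\in\mathcal C$.
\end{ass}

\begin{lem}\label{l:minor}
Assumption \ref{as:minor} holds for every Harris representation, and for every nondegenerate Markovian embedding sampled at integer times.
\end{lem}

\begin{proof}
The first statement is the existence of small sets \cite[Theorem 5.2.2]{MT}. For the second, the parabolic H\"ormander condition holds on a neighborhood of some $x_0\in\operatorname{supp}\pi$. The diffusion killed on leaving this neighborhood has a jointly smooth transition density $p_t(x,x')$ \cite{Hor,IK}. For small $t<1$ there is a point $x'$ with $p_t(x_0,x')>0$. Continuity gives $P_t(x,\cdot)\ge\epsilon\nu$ for $x$ near $x_0$. Now compose with $P_{1-t}$.
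\end{proof}

\begin{thm}\label{t:nec}
Suppose that Assumption \ref{as:minor} holds.
\begin{itemize}
\item[(i)] $Y$ has a spectral density $f(\omega)=|p(e^{i\omega})|^2/g(\omega)$, where $p$ is a polynomial, $g>0$ and $g,1/g\in\BB$. In particular, $f\in\BB$ and $\sum_n|r(n)|<\infty$.
\item[(ii)] Let $S_n=Y_0+\dots+Y_{n-1}$, $\sigma^2=\sum_nr(n)$ and $\delta_j=2^{-j}\Var S_{2^j}-\sigma^2$. Then $\sum_j(\delta_j)_+^2<\infty$.
\end{itemize}
\end{thm}

Part (i) rests on a bound for product measures lying below a Gaussian law.

\begin{lem}\label{l:PL}
Let $(U_k,V_k)$, $k=1,\dots,N$, be independent Gaussian pairs of standard normal variables, with correlations $\rho_k\in[0,1]$. If the law of $(U,V)$ dominates $\epsilon\,\mu_1\otimes\mu_2$, where $\mu_1,\mu_2$ are probability measures and $\epsilon>0$, then
\[
\epsilon\le\prod_k\Big(\frac{1-\rho_k}{1+\rho_k}\Big)^{1/2}\le e^{-\sum_k\rho_k}.
\]
\end{lem}

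\begin{proof}
Taking marginals shows that $\mu_1,\mu_2$ have densities $a,b$. In particular no $\rho_k$ equals $1$. Set $a$ and $b$ equal to zero off their Lebesgue points. Then $\epsilon a(x)b(y)$ is bounded everywhere by the Gaussian density
\[
\prod_k\frac1{2\pi\sqrt{1-\rho_k^2}}\exp\Big(-\frac{(x_k+y_k)^2}{4(1+\rho_k)}-\frac{(x_k-y_k)^2}{4(1-\rho_k)}\Big).
\]
It follows that $a(x)b(-y)\le h\big(\frac{x+y}2\big)^2$, where
\[
h(z)^2=\epsilon^{-1}\prod_k\frac{e^{-z_k^2/(1-\rho_k)}}{2\pi\sqrt{1-\rho_k^2}}.
\]
The Pr\'ekopa--Leindler inequality \cite{Gar} gives $1=\int a\int b\le(\int h)^2$. Evaluating the integral gives the first bound, and the second is elementary.
\end{proof}

The product in Lemma \ref{l:PL} equals $e^{-I}$, where $I$ is Wyner's common information of $U$ and $V$; see \cite{YT}.

\begin{proof}[Proof of Theorem \ref{t:nec}]
(i) By the Markov property, the joint law of $(Y_n)_{n\le0}$ and $(Y_n)_{n\ge m}$ dominates $\epsilon\pi(\mathcal C)$ times a product probability measure. Let $\Pi^-$ and $\Pi^+_m$ be the orthogonal projections of $L^2$ onto the closed spans of these two families. Apply Lemma \ref{l:PL} to the canonical variables of arbitrary $N$-dimensional subspaces of the two spans. It follows that $\Pi^-\Pi^+_m$ is of trace class and has norm less than $1$. Since $\Pi^+_1-\Pi^+_m$ has finite rank, $\Pi^-\Pi_1^+$ is of trace class too.

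The remote past and the remote future of a scalar stationary sequence coincide, so the norm bound shows that $Y$ is purely nondeterministic. For such sequences, Peller's theorem \cite{Pel,PK,Pbook} states that $\Pi^-\Pi^+_1$ is of trace class if and only if $f=|p|^2e^{\varphi}$, where $p$ is a polynomial with zeros on the unit circle and $\varphi\in\BB$ is real. As $\BB$ is a Banach algebra, $e^{\pm\varphi}\in\BB$.

(ii) {\it Step 1: regeneration.} We have $\nu\le C\pi$, hence $\PP_\nu\le C\PP$. By the ergodic theorem, almost every path starting in $\mathcal C$ visits $\mathcal C$ with positive frequency. The minorization transfers this property to $\PP_\nu$. Replacing $\nu$ by some $\nu P^k$, we may therefore assume $\nu(\mathcal C)>0$.

We next arrange that, for some $R$,
\begin{equation}\label{bddgap}
\PP_x\big(X_m\in\cdot\,;\ |Y_0|,\dots,|Y_{m-1}|\le R\big)\ge\epsilon\nu,\qquad x\in\mathcal C.
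\end{equation}
Let $q(x,z)$ be the probability of these bounds given $X_0=x$ and $X_m=z$, and let $\nu'=\nu(\cdot\,|\,\mathcal C)$. For large $R$, the sets
\[
\mathcal C'=\{x\in\mathcal C:\nu'(q(x,\cdot)\ge\tfrac12)>\tfrac23\},\quad
\mathcal C''=\{z\in\mathcal C:\nu'(q(\cdot,z)\ge\tfrac12)>\tfrac23\}
\]
have positive $\nu'$-measure. On $\mathcal C'\times\mathcal C''$ we have $\int q(x,x')q(x',z)\nu'(dx')\ge1/12$. This gives \eqref{bddgap} with $2m$, $\mathcal C'$, $\nu'(\cdot\,|\,\mathcal C'')$ and a smaller $\epsilon$, which we rename $m$, $\mathcal C$, $\nu$ and $\epsilon$.

Now split the chain in the usual way \cite{Num}. A visit to $\mathcal C$ at time $n$ starts a trial of $m$ steps, unless a trial is in progress. The trial succeeds with probability $\epsilon$. On success, $|Y_n|,\dots,|Y_{n+m-1}|\le R$, and $X_{n+m}$ has law $\nu$ independently of the history up to time $n$. Under $\PP_\nu$, the end times of successful trials form a renewal process of positive frequency. Its increment $T$ therefore has finite mean, so the numbers $\epsilon_i=2^i\PP_\nu(T>2^i)$ are summable.

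{\it Step 2: an exponential inequality.} Let $\ell=2^j$, $\lambda=\ell^{-1/2}$ and $\Lambda=\lambda^2\sigma^2/2$. Let $\tau$ be the first renewal time not smaller than $\ell+m$. Repeating this rule produces times $\tau^{(k)}$ and independent copies of $(S_{\tau-m},\tau)$. For $\Lambda'>\Lambda$ and every $k$,
\[
\big(e^{-\lambda mR}\,\EE_\nu e^{\lambda S_{\tau-m}-\Lambda'\tau}\big)^k
\le\EE_\nu e^{\lambda S_{\tau^{(k)}}-\Lambda'\tau^{(k)}}
\le C\sum_ne^{\frac12\lambda^2\Var S_n-\Lambda'n}<\infty .
\]
So the expression in parentheses is at most $1$. Put $Z_n=e^{\lambda S_n-\Lambda n}$ and $\Delta=\tau-m-\ell$. Letting $\Lambda'\downarrow\Lambda$, we obtain
\begin{equation}\label{expineq}
\EE_\nu Z_{\ell+\Delta}\le1+C2^{-j/2}.
\end{equation}

{\it Step 3: removing the overshoot.} Decomposing at the preceding renewal gives $\PP_\nu(\Delta=k)\le\PP_\nu(T>k)$ and $\PP_\nu(\Delta\ge\ell)\le(\ell+m)\PP_\nu(T>\ell)$. Hence
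\[
\PP_\nu(2^i\le\Delta<2^{i+1})\le\epsilon_i,\qquad\PP_\nu(\Delta\ge\ell)\le C\epsilon_j .
\]
Since $\Var(S_a-S_b)\le C|a-b|$, the variables $n^{-1/2}\max_{k\le n}|S_k|$ are uniformly sub-Gaussian. Therefore $\|Z_\ell\|_2\le C$ and, for $i<j$,
\[
\Big\|\max_{0\le k\le2^{i+1}}|Z_{\ell+k}-Z_\ell|\Big\|_2\le C2^{(i-j)/2}.
\]
Write $A_j=Z_\ell=\exp(2^{-j/2}S_{2^j}-\sigma^2/2)$. The Cauchy--Schwarz inequality and \eqref{expineq} give
\[
\EE_\nu A_j-1\le C2^{-j/2}+C\sum_{i\le j}2^{(i-j)/2}\sqrt{\epsilon_i},
\]
and the right-hand side is square summable in $j$.

Finally, $|\Cov(S_a,S_b)|\le C\min(a,b)$ implies $|\Cov(A_i,A_j)|\le C2^{-|i-j|/2}$. Thus $(A_j-\EE A_j)$ is a Bessel sequence in $L^2(\PP)$. Pairing it with the bounded density $d\PP_\nu/d\PP$ shows that $\EE_\nu A_j-\EE A_j$ is square summable. Since $\delta_j/2\le e^{\delta_j/2}-1=\EE A_j-1$, the claim follows.
\end{proof}

\section{Regeneration of Gaussian Noise}\label{s:reg}

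\subsection{A Class of Spectral Densities}

The construction applies when $1/f$ is a local term minus a sum of squares of finite range.

\begin{ass}\label{as:class}
The spectral density $f$ is bounded, and
\[
\frac1{f(\omega)}=b\omega^2+c-w(\omega),\qquad w(\omega)=\int|\widehat\psi_a(\omega)|^2\varrho(da),
\]
where $b>0$, $w$ is bounded, and $\varrho$ is a $\sigma$-finite measure. The real functions $\psi_a\in L^2(\RR)$ depend measurably on $a$, are supported in $[0,L_a]$, and satisfy
\begin{equation}\label{cost}
\iint L_a\frac{|\widehat\psi_a(\omega)|^2}{1+\omega^2}\,d\omega\,\varrho(da)<\infty .
\end{equation}
\end{ass}

\begin{lem}\label{l:cone}
Let $w\in\BB_{\log}$ be real and even. Then $w+c'=\sum_a|\widehat\psi_a|^2$ for a constant $c'$ and countably many real $\psi_a$ supported in $[0,L_a]$. On the line, \eqref{cost} holds for the counting measure. On the circle, the $\psi_a$ are sequences and $\sum_a(1+L_a)\|\psi_a\|_{\ell^2}^2<\infty$.
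\end{lem}

\begin{proof}
Say that a function has type $L$ if its Fourier transform is supported in $[-L,L]$. By the theorem of Fej\'er--Riesz and Akhiezer \cite[Theorem 7.5.1]{Boas}, a nonnegative integrable function of type $L$ is $|\widehat\psi|^2$ with $\psi$ supported in $[0,L]$. If it is even, it also equals $|\widehat{\operatorname{Re}\psi}|^2+|\widehat{\operatorname{Im}\psi}|^2$. So it suffices to decompose $w+c'$ into even nonnegative pieces of finite type.

The function $\Phi(\omega)=\int_{|\omega|}^\infty t^{-3}\sin^4(t/4)\,dt$ has type $1$, decreases in $|\omega|$, and is comparable to $(1+\omega^2)^{-1}$. For $0\le i\le j$ put
\[
m_{j,i}=C2^j\,|w_j|*\Phi(2^i\,\cdot).
\]
The convolution is over $\RR$ also in the periodic case. The function $m_{j,i}$ has type $2^i$ and decreases with $i$, and $\|m_{j,i}\|_{L^1}\le C'2^{j-i}\|w_j\|_{L^1}$. Since $w_j$ is reproduced by convolution with a Schwartz kernel of width $2^{-j}$, we have $m_{j,j}\ge|w_j|$ for a suitable absolute constant $C$. Thus
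\[
w_j+m_{j,0}=(w_j+m_{j,j})+\sum_{i<j}(m_{j,i}-m_{j,i+1})
\]
is a sum of $j+1$ nonnegative pieces. For each of them, the type times the integral is $O(2^j\|w_j\|_{L^1})$. These products have a finite total because $w\in\BB_{\log}$.

The function $m=\sum_jm_{j,0}$ is bounded and has type $1$. Let $c'=\sup m$; it remains to decompose $c'-m$. On the circle it is a single piece. On the line, multiply it by the partition of unity $\sum_{n\in\ZZ}\big(\frac{\sin\pi(\omega-n)}{\pi(\omega-n)}\big)^2=1$, grouping $n$ with $-n$. The pieces have type $1+2\pi$, and their total contribution to \eqref{cost} is at most $(1+2\pi)\pi c'$.
\end{proof}

\begin{prop}\label{p:class}
Assumption \ref{as:class} holds in each of the following cases:
\begin{itemize}
\item[(i)] $K$ is of the form \eqref{cm} and is integrable;
\item[(ii)] $f$ is bounded and $1/f=b\omega^2+c-w$, with $b>0$ and $w\in\BB_{\log}$.
\end{itemize}
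\end{prop}

\begin{proof}
Part (ii) follows from Lemma \ref{l:cone}. In case (i), $f$ is bounded and $f(\omega)=\mathcal S(\omega^2)$, where $\mathcal S(z)=\int2\lambda(\lambda^2+z)^{-1}\mu(d\lambda)$ is a Stieltjes function. Its reciprocal is a complete Bernstein function \cite[Chapters 6--7]{SSV}, that is,
\[
\frac1{\mathcal S(z)}=c_0+bz+\int_{(0,\infty)}\frac z{z+\lambda^2}\,\tilde\mu(d\lambda)
\]
with $c_0,b\ge0$ and a positive measure $\tilde\mu$. The moment condition gives $\mathcal S(z)=s_0z^{-1}+O(z^{-2})$ as $z\to\infty$, with $s_0>0$. Hence $b=1/s_0$, and $1/\mathcal S(z)-bz$ is bounded. So $\tilde\mu$ is finite, and we may take $w=\int\lambda^2(\lambda^2+\omega^2)^{-1}\tilde\mu(d\lambda)$.

Let $\psi_L=\mathbf 1_{[0,L]}$. The identity $e^{-\lambda|t|}=\int_0^\infty\lambda^2e^{-\lambda L}(L-|t|)_+dL$ gives
\[
w=\int_0^\infty|\widehat\psi_L|^2\varrho(dL),\qquad\varrho(dL)=\Big(\int\tfrac12\lambda^3e^{-\lambda L}\tilde\mu(d\lambda)\Big)dL.
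\]
The integral \eqref{cost} is at most $2\pi\int L^2\varrho(dL)=2\pi\tilde\mu((0,\infty))$.
\end{proof}

\subsection{Cutting the Noise}

Suppose that Assumption \ref{as:class} holds. Rescaling $\xi$, we take $b=1$. Replacing each $\psi_a$ by itself and $\psi_a(L_a-\cdot)$, with half the weight each, we make the family invariant under time reversal. Note that $c>0$ and $f\asymp(1+\omega^2)^{-1}$. In particular $\xi$ has continuous paths.

To $\iota=(s,a)$ we attach the interval $[s,s+L_a]$ and the quadratic form
\[
q_\iota(y)=\frac12\Big(\int\psi_a(t-s)\,y_t\,dt\Big)^2.
\]
For a set $J$ of indices let $Q_J=\int_Jq_\iota\,ds\,\varrho(da)$. When $J$ consists of the intervals contained in $(s,t)$, we write $Q_{s,t}$. Since $w$ is bounded, all these forms are bounded on $L^2$. By Plancherel's theorem, the Cameron--Martin space of $\xi$ is $H^1(\RR)$, with
\begin{equation}\label{CM}
\|y\|_\xi^2=\int(\dot y^2+cy^2)\,dt-2Q_{-\infty,\infty}(y).
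\end{equation}

Given $\xi$, let $\eta$ be a Poisson process of intervals with intensity $q_\iota(\xi)\,ds\,\varrho(da)$. It can be obtained by thinning an independent time-homogeneous Poisson process, so the pair $(\xi,\eta)$ is stationary and ergodic. Let $E_t$ be the event that no interval of $\eta$ contains $t$, and $E_{s,t}$ the event that none meets $[s,t]$. By \eqref{cost} and the boundedness of $w$, the expected number of intervals meeting a bounded set is finite. Hence these events have positive probability.

We use the following fact. If $\EE Q_J(\xi)<\infty$, then weighting the law of $\xi$ by $e^{-Q_J}$ and normalizing gives the centered Gaussian law with squared Cameron--Martin norm $\|y\|_\xi^2+2Q_J(y)$. To see this, diagonalize the trace class form $Q_J$ on the Cameron--Martin space.

\begin{lem}\label{l:cut}
There are $z,\beta>0$ and $\kappa\ge-\sqrt c/2$ such that, with $H(y)=\sqrt z\,e^{-\beta y^2/2}$ and $V_0(y)=\frac12cy^2+\kappa$,
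\begin{align}
\PP(\xi_0\in dy;\,E_0)&=H(y)^2\,dy,\label{cut0}\\
\PP(\xi|_{[0,t]}\in dy;\,E_0\cap E_t)&=H(y_0)H(y_t)\,e^{-\int_0^tV_0(y_s)ds+Q_{0,t}(y)}\,\WW(dy).\label{cut1}
\end{align}
\end{lem}

\begin{proof}
Conditioning on $E_0$ weights $\xi$ by $e^{-Q_J}$, where $J$ consists of the intervals containing $0$. This removes these intervals from \eqref{CM}, and what remains is the sum of a form on $(-\infty,0]$ and a form on $[0,\infty)$. Consequently, given $E_0$ and $\xi_0$, the two halves of $\xi$ are independent. So are the two halves of $(\xi,\eta)$.

By the reversal symmetry, both half-line forms have the same infimum $\beta x^2$ over the paths with $y_0=x$. Here $2\beta=1/\Var(\xi_0\,|\,E_0)>0$. This gives \eqref{cut0} for some $z>0$.

Given $E_0\cap E_t$, the form splits into three parts. Minimizing over the outer two shows that $\xi|_{[0,t]}$ has squared Cameron--Martin norm
\[
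\beta y_0^2+\beta y_t^2+\int_0^t(\dot y^2+cy^2)\,ds-2Q_{0,t}(y).
\]
This proves \eqref{cut1} with an unknown positive factor $\zeta(t)$ in place of $e^{-\kappa t}$. Multiplying by the probability $e^{-Q_{0,t}(y)}$ that $(0,t)$ contains no interval, we get
\[
\PP(\xi|_{[0,t]}\in dy;\,E_{0,t})=\zeta(t)H(y_0)H(y_t)\,e^{-\frac c2\int_0^ty_s^2ds}\,\WW(dy).
\]
Since $E_{0,s+t}=E_{0,s}\cap E_{s,s+t}$, conditional independence at time $s$ and \eqref{cut0} give $\zeta(s+t)=\zeta(s)\zeta(t)$. As $\zeta$ is measurable, $\zeta(t)=e^{-\kappa t}$.

The lowest eigenvalue of $-\frac12\partial_y^2+\frac12cy^2$ is $\sqrt c/2$, and $H$ is not orthogonal to its eigenfunction. The bound $\PP(E_{0,t})\le1$ for all $t$ therefore forces $\kappa\ge-\sqrt c/2$.
\end{proof}

\subsection{Harris Representations of Gaussian Sequences}

In discrete time there is no derivative term in the norm, and the cuts are true regenerations.

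\begin{thm}\label{t:harris}
Let $f(\omega)=|p(e^{i\omega})|^2/g(\omega)$, where $p$ is a real polynomial and $g\in\BB_{\log}$ is strictly positive. Then $Y$ has a Harris representation.
\end{thm}

\begin{proof}
First let $p=1$. Lemma \ref{l:cone}, applied to $-g$, gives $g=c'-\sum_a|\widehat\psi_a|^2$. Define $q_\iota$, $Q_J$ and $\eta$ as above, with sums over $\ZZ$ in place of time integrals. The Cameron--Martin space is $\ell^2$, with squared norm $c'\sum y_n^2-2Q_{-\infty,\infty}(y)$.

Call $n$ a cut if no interval contains both $n-1$ and $n$. The expected number of such intervals is finite, so $n$ is a cut with positive probability. By ergodicity, the cuts have positive density. Given a cut at $n$, the norm has no terms linking $\{k<n\}$ with $\{k\ge n\}$, so the two halves of $(Y,\eta)$ are independent. Hence the blocks of $Y$ following a cut, delimited by the subsequent cuts, are i.i.d., have finite mean length, and are independent of what precedes them.

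Let $X_n$ consist of the block containing $n$ and the position of $n$ in it. This is a stationary Markov chain, and $Y_n$ is a function of $X_n$. The ends of blocks form an atom which is reached from every state, so the chain is Harris recurrent.

For a general $p$ of degree $d$, the sequence is a moving average of the one just treated. It is thus a function of the Harris chain $(X_n,\dots,X_{n+d})$.
\end{proof}

\section{Markovian Embedding in Dimension Four}\label{s:emb}

\begin{thm}\label{t:emb}
Suppose that Assumption \ref{as:class} holds. Then there is a non-explosive SDE \eqref{sde} on $\RR\times\mathcal N$, where $\mathcal N$ is a three-dimensional manifold, with a stationary solution whose first coordinate has the law of $\xi$. The fields $A_0,\dots,A_4$ are smooth and span the tangent space everywhere. The fields $A_1,\dots,A_4$ span it on an open set of positive stationary measure.
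\end{thm}

We first describe the intermediate object of the proof, a Markov renewal process made of cycles. Each cycle begins with a rest period whose random length can be measured by a diffusion.

Fix a smooth function $\gamma\ge0$ which is positive exactly on $(1,3/2)$. The {\it clock} is the solution of
\begin{equation}\label{clock}
d\theta_t=dt+\gamma(\theta_t)\,dB_t,\qquad\theta_0=0.
\end{equation}
Let $\mathcal D$ be the law of the time $D$ at which it reaches $3$. Then $D\ge1$, and $\EE D\le3$ by optional stopping.

Let $H$ and $V_0$ be of the form given in Lemma \ref{l:cut}, and put
\[
M_tg(y)=\int e^{-\int_0^tV_0}g(y_t)\,d\WW_y,\qquad\bar M=\int M_D\,\mathcal D(dD),\qquad U=\bar MM_1H.
\]
By Mehler's formula, $M_t$ has a bounded, smooth, positive kernel for $t>0$, and
\begin{equation}\label{mehler}
M_t1\le e^{-\kappa t}(\cosh\sqrt c\,t)^{-1/2}\le\sqrt2 .
\end{equation}
Thus $U$ is bounded, continuous and positive.

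Suppose that for each $n$ in a set of positive integers we are given a continuous function $F_n$ on $L^2[0,n]$ with $\inf F_n>0$. Let $T_ng(y)=\int F_n\,e^{-\int_0^nV_0}g(y_n)\,d\WW_y$, and suppose that
\begin{equation}\label{eigen}
\sum_nT_nM_1U=H\quad\text{a.e.}
\end{equation}
Then $\Gamma=\sum_nM_1T_nM_1$ satisfies $\bar M\Gamma U=U$ everywhere. Hence, for every starting point $y_0$,
\begin{equation}\label{cycle}
\frac{U(y_{D+n+2})}{U(y_0)}\,F_n(y_{D+1+\cdot})\,e^{-\int_0^{D+n+2}V_0}\,\WW_{y_0}(dy)\,\mathcal D(dD)
\end{equation}
is a probability law for the triple consisting of $D$, $n$ and a path of duration $D+n+2$. We call such a triple a {\it cycle}. Starting each cycle at the end point of the previous one defines a {\it cycle process}, whose law we denote by $\QQ_\mu$ when $y_0$ has law $\mu$.

We call the cycle process {\it positive} if the chain of starting points has an invariant probability $\mu$ under which the mean duration of a cycle is finite. It then has a time-stationary version, obtained by biasing the first cycle by its duration and placing the origin uniformly in it.

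\begin{proof}[Proof of Theorem \ref{t:emb}]
We apply Theorem \ref{t:real}. It suffices to show that $\xi$ is the time-stationary version of a positive cycle process.

{\it Step 1: a scan.} On the event $E_0$, we search for gaps of $\eta$ from left to right. Each attempt uses a fresh fair coin and a fresh variable $D$ of law $\mathcal D$. The first attempt is made at time $1$. An attempt at time $n$ succeeds if the coin shows heads and $E_{n,n+D+2}$ occurs. After a failure, the next attempt is made at $n+\lceil D\rceil+2$. After a success, the round ends and the procedure restarts with the time origin moved to $n+D+2$.

Let $n_k$ and $D_k$ be the values at the $k$th success, and put
\[
t_k=\sum_{j\le k}(n_j+D_j+2),\qquad s_k=t_k-D_k-1.
\]

Choose $L$ so large that $\sum_{j\ge0}\PP(D+3>L/2+j)\le1/2$. Let $\mathcal G$ be the set of times $t$ such that $E_{t,t+L}$ occurs and $|\xi|\le L'$ on $[t,t+L]$. For large $L'$, ergodicity shows that $\mathcal G$ has a positive deterministic density.

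Condition on $(\xi,\eta)$, and let $t\in\mathcal G$ be not earlier than the next attempt. Attempts are at least $2$ apart, and the gap following an attempt is at most $D+3$. By the choice of $L$, some attempt falls in $[t,t+L/2]$ with probability at least $1/2$. It succeeds if the coin shows heads and $D+2\le L/2$, which has probability at least $1/4$. So with conditional probability at least $1/8$, some $s_k$ lies in $[t,t+L]$.

By L\'evy's zero-one law, every round therefore ends almost surely. Integrating over $t\in\mathcal G$ also gives
\begin{equation}\label{freq}
\liminf_{T\to\infty}\frac1T\,\EE\big[\#\{k:s_k\le T,\ |\xi_{s_k}|\le L'\}\,\big|\,E_0\big]>0.
\end{equation}

{\it Step 2: the law of the rounds.} For $y\in L^2[0,n]$, run the first round on a Poisson process with intensity $q_\iota(y)\,ds\,\varrho(da)$, restricted to the intervals inside $(0,n)$. Let $p_n(y)$ be the probability that this round makes an attempt at time $n$, and set
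\[
F_n(y)=\tfrac12\,e^{Q_{0,n}(y)}p_n(y).
\]
By inclusion-exclusion, $p_n$ is an average of finite linear combinations of functions $e^{-Q_J}$, each combination taking values in $[0,1]$. Hence $F_n$ is continuous. If $n$ can be reached at all, it can be reached with all earlier coins showing tails. So either $F_n\equiv0$, in which case we discard $n$, or $\inf F_n>0$.

If the round succeeds at $n$, then no interval contains $0$ or $n$. The earlier attempts have thus involved only intervals inside $(0,n)$. Condition on the coins and the $D$'s, specify which attempts succeed, and apply \eqref{cut1} with $t=t_k$. The probability that no interval meets the successful windows cancels the corresponding part of $e^{Q_{0,t_k}}$. Summing over the possibilities, we find that on $E_0$ the first $k$ rounds have the law
\begin{equation}\label{rounds}
H(y_0)\,H(y_{t_k})\,e^{-\int_0^{t_k}V_0}\prod_{j=1}^kF_{n_j}(y_{t_{j-1}+\cdot})\ \WW(dy)\prod_{j=1}^k\mathcal D(dD_j).
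\end{equation}

Take $k=1$ and compare the marginal of $y_0$ with \eqref{cut0}. Since the first round ends almost surely, this gives \eqref{eigen}. For general $k$, integrating \eqref{rounds} over $D_k$ and the path after $s_k$ produces the factor $U(y_{s_k})$. Hence, given $E_0$, the process $\xi_{s_1+\cdot}$ with the division times $s_k$ is a cycle process $\QQ_{\mu_1}$. Its initial law $\mu_1$ is equivalent to Lebesgue measure.

{\it Step 3: stationarity.} The chain $(\xi_{s_k})$ has the transition operator $\varphi\mapsto U^{-1}\bar M\Gamma(U\varphi)$. It is Feller and has a positive transition density. Since $s_k\ge k$, \eqref{freq} shows that the averages of its laws do not tend to zero on $[-L',L']$. The Krylov--Bogoliubov theorem \cite[Theorem 12.1.2]{MT} then provides an invariant probability $\mu$. By positivity of the density, $\mu$ is ergodic and equivalent to $\mu_1$.

If the mean duration of a cycle were infinite, the ergodic theorem would give $s_k/k\to\infty$, contradicting \eqref{freq}. So the cycle process is positive.

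Time averages of bounded local functionals of $\xi$ converge almost surely to their expectations. As $\QQ_\mu\ll\QQ_{\mu_1}$, the time averages have the same limits under $\QQ_\mu$, and hence under its time-stationary version. Taking expectations shows that this version has the law of $\xi$.
\end{proof}

\begin{rem}
By Whitney's theorem, $\mathcal N$ embeds as a closed submanifold of $\RR^7$. Extending the vector fields gives an SDE in $\RR^8$, with smooth coefficients, that has a stationary solution with first coordinate $\xi$. Nondegeneracy then holds relative to the invariant submanifold.
\end{rem}

\section{Conclusions and Final Remarks}\label{s:concl}

The results lead to three conclusions.
\begin{itemize}
\item[(i)] (realization theory) Rationality of the spectral density is a restriction of linear models. It is not required for a finite-dimensional embedding.
\item[(ii)] (statistical physics) Within the class (M1), a nondegenerate embedding exists precisely when the correlation time is finite.
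\item[(iii)] (prediction theory) Harris representability of a Gaussian sequence lies between the Besov conditions $\BB$ and $\BB_{\log}$. In that range it distinguishes a peak of the spectral density from a dip.
\end{itemize}

We have not found an exact criterion in the range between $\BB$ and $\BB_{\log}$, and we do not know whether dimension four is minimal. The negative results use nondegeneracy and say nothing about everywhere degenerate diffusions. The positive result is an existence theorem, with a non-compact manifold and a non-explicit drift. It embeds the noise only; embedding the friction memory of a nonlinear generalized Langevin equation as well remains open.

\appendix

\section{Realization of Cycle Processes by Smooth Diffusions}\label{a:thm}

The following theorem concerns arbitrary cycle processes, as defined in Section \ref{s:emb}. They need not be Gaussian.

\begin{thm}\label{t:real}
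The time-stationary version of a positive cycle process is the first coordinate of a stationary diffusion on $\RR\times\mathcal N$ with all the properties listed in Theorem \ref{t:emb}.
\end{thm}

The functional $F_n$ may depend on the whole path. We write it as a countable sum of Feynman--Kac weights, so that a cycle only has to remember its age and one integer. The integer is stored by passing through one of countably many tubes.

\section{Proof of Theorem \ref{t:real}}\label{a:proof}

We begin with the decomposition. Let $\mathcal H$ be a separable Hilbert space and $\mathcal H_0$ a dense linear subspace. A {\it bump} is a function $we^{-\lambda\|y-p\|^2}$ with $w,\lambda>0$ and $p\in\mathcal H_0$.

\begin{lem}\label{l:bump}
Let $F$ be continuous on $\mathcal H$, with $F\ge c_1e^{-c_2\|y\|^2}$ for some $c_1,c_2>0$. For every Borel probability measure $\mu$ on $\mathcal H$, the function $F$ is $\mu$-a.e.\ equal to a countable sum of bumps.
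\end{lem}

\begin{proof}
Passing to an equivalent measure, we may assume $\int F\,d\mu<\infty$. It suffices to find a finite sum of bumps $S\le F$ with $\int S\,d\mu\ge\frac12\int F\,d\mu$. Indeed, $F-S/2\ge F/2$ then satisfies the hypotheses again and has at most $3/4$ of the integral, so we can iterate. We approximate $F$ from below in four steps, each of which loses arbitrarily little of the integral by dominated convergence.

First, for $\lambda>2c_2$ let $F_\lambda(y)=\inf_vF(y+v)e^{\lambda\|v\|^2}$. Then $F_\lambda\ge c_1e^{-2c_2\|y\|^2}$, and $F_\lambda\uparrow F$ as $\lambda\to\infty$. The function $\log F_\lambda-\lambda\|y\|^2$ is finite, concave and locally bounded below, so $F_\lambda$ is continuous.

Second, take an orthonormal basis in $\mathcal H_0$, with coordinates $y_k$. Write $y=y'+y''$, where $y'$ consists of the first $d$ coordinates. Then $F_\lambda(y')e^{-\lambda\|y''\|^2}\le F(y)$, and the left side tends to $F_\lambda(y)$ as $d\to\infty$.

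Third, approximate $F_\lambda$ on $\RR^d$ by a continuous, compactly supported $\varphi$ with $0\le\varphi<F_\lambda$. Convolve $\varphi$ with the normalized kernel $e^{-\lambda'|\cdot|^2}$, where $\lambda'>\lambda$ is large, and replace the integral by a fine Riemann sum $S'$. Then $S'$ is uniformly close to $\varphi$. If $\varphi$ is supported in $\{|y'|\le R\}$, then $S'\le C(\lambda')^{d/2}e^{-\lambda'|y'|^2/4}$ for $|y'|\ge2R$. Hence $S'\le F_\lambda$ on all of $\RR^d$.

Fourth, consider
\[
S'(y')\,e^{-\lambda'\|y''\|^2}\prod_{k=d+1}^N\cosh^N\Big(\sqrt{2(\lambda'-\lambda)/N}\;y_k\Big).
\]
Expanding the hyperbolic cosines into exponentials shows that this is a finite sum of bumps. Since $\cosh x\le e^{x^2/2}$, it is at most $S'(y')e^{-\lambda\|y''\|^2}$, and it converges pointwise to this function as $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:real}]
{\it Step 1: the weights.} For each $n$ choose a smooth $\chi_n\ge0$ on $[0,n+2]$ which equals $1$ on $[1,n+1]$ and is positive exactly on $(\frac12,n+\frac32)$. Apply Lemma \ref{l:bump} to $F_n(y_{1+\cdot})$ on $L^2(\chi_n\,ds)$, with the polynomials as $\mathcal H_0$ and Wiener measure as $\mu$. Enumerating the bumps for all $n$ together, we get
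\begin{equation}\label{decomp}
F_n(y_{1+\cdot})=\sum_{i:\,n_i=n}w_i\exp\Big(-\lambda_i\int_0^{\ell_i}\chi_{n_i}(s)\,(y_s-p_i(s))^2ds\Big),
\end{equation}
where $\ell_i=n_i+2$. This holds almost surely for a Brownian motion started from any point at any time before $1/2$, since these laws are equivalent on $[\frac12,n+\frac32]$.

Accordingly, $\Gamma=\sum_i\Gamma_i$. We may write $\Gamma_iU=M_{1/4}g_i$, where $g_i\ge0$ and $\sum_ig_i=M_{3/4}H\in L^1$ by \eqref{eigen}. Since $M_{1/4}$ has a bounded kernel, $\sum_i\|\Gamma_iU\|_\infty<\infty$. We can therefore choose probabilities $\pi_i>0$ with
\begin{equation}\label{pii}
\sum_i\pi_i=1,\qquad\Gamma_iU\le C\pi_i .
\end{equation}

{\it Step 2: the manifold.} Place consecutive open arcs $J_i$ of lengths $\pi_i$ on $\TT=\RR/\ZZ$, starting at $0$. Their complement $\mathcal Z$ is closed and countable. Let $\phi_i:(0,1)\to J_i$ be the increasing affine bijection.

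The {\it hub} is the set of points $(\theta,u,v)\in[0,3]\times\TT^2$ such that $u\ne0$ and $v\notin\mathcal Z$ if $\theta=0$, while $u\notin\mathcal Z$ and $v\ne0$ if $\theta=3$. The $i$th {\it tube} is $[0,\ell_i]\times(0,1)^2$, with coordinates also called $(\theta,u,v)$. We glue its ends to the hub by
\[
(0,u,v)\mapsto(3,\phi_i(u),v),\qquad(\ell_i,u,v)\mapsto(0,u,\phi_i(v)).
\]
Every boundary component of the hub is used exactly once. The result is a connected smooth manifold $\mathcal N$ without boundary. As in the baker's transformation, $u$ selects the tube and is then stretched, while $v$ records the selection.

Choose a smooth $a_0\ge0$ on $\RR\times\TT$, equal to $1$ for $\theta\in[1,2]$, whose zero set is
\[
\big((-\infty,0]\times\{0\}\big)\cup\big([3,\infty)\times\mathcal Z\big).
\]
Put $a=a_0$ in the hub. In the $i$th tube, let $a(\theta,u)$ interpolate, by a partition of unity in $\theta$, between $\pi_i^{-1}a_0(3+\theta,\phi_i(u))$ near $\theta=0$ and $a_0(\theta-\ell_i,u)$ near $\theta=\ell_i$. Then $a\partial_u$ is a smooth, nowhere vanishing vector field on $\mathcal N$. Define $\tilde a(\theta,v)$ in the same way with the two ends interchanged. Extend $\gamma$ by zero to the tubes, and let
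\[
\mathcal L=\tfrac12\partial_y^2+\partial_\theta+\tfrac12\gamma^2\partial_\theta^2+\tfrac12\partial_u(a^2\partial_u)+\tfrac12\partial_v(\tilde a^2\partial_v)
\]
on $\RR\times\mathcal N$. Its noise fields $A_1,\dots,A_4$ are $\partial_y$, $\gamma\partial_\theta$, $a\partial_u$ and $\tilde a\partial_v$. They span the tangent space where $\gamma>0$, and together with the drift they span it everywhere.

Let $X$, under $\PP^0$, be the diffusion with generator $\mathcal L$. Given the clock, the motions of $u$ and $v$ preserve Lebesgue measure within the hub and within each tube. In a tube their coefficients are smooth on $[0,1]$ and vanish at the end points, which are therefore never reached. In the hub they acquire densities, so almost surely they avoid $\mathcal Z$ at $\theta=3$. Thus $X$ does not explode.

A passage through the hub takes a time $D$ of law $\mathcal D$. During at least half a unit of that time, $u$ and $v$ are Brownian motions on $\TT$. Hence, given $D$, each of them crosses the hub by a doubly stochastic kernel whose density lies between two absolute constants $c_0>0$ and $C_0$.

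{\it Step 3: a positive solution.} Define a smooth potential $V$ on $\RR\times\mathcal N$ by $V=V_0(y)$ in the hub and
\[
V=V_0(y)+\chi_{n_i}(\theta)\big(\lambda_i(y-p_i(\theta))^2+\kappa_i\big)
\]
in the $i$th tube, where $\kappa_i$ is determined by $\pi_i\exp(-\kappa_i\int\chi_{n_i})=w_i$. Let $\Sigma$ be the entrance $\{\theta=0\}$ of the hub, and let $\tau_1<\tau_2<\dots$ be the positive times at which $X$ visits $\Sigma$. For functions $g$ on $\RR\times\TT$ and starting points on $\Sigma$, put
\[
\mathcal Tg(y,u)=\EE^0_{y,u}\big[e^{-\int_0^{\tau_1}V}g(y_{\tau_1},u_{\tau_1})\big],\qquad\langle g\rangle(y)=\int_\TT g(y,u)\,du .
\]
The variable $v$ plays no role here.

In the $i$th tube, the weighted motion acts on $y$ by $\pi_i^{-1}\Gamma_i$ and on $u$ by a doubly stochastic kernel. The factor $\pi_i^{-1}$ cancels the length of $J_i$ when we integrate in $u$. With the kernel bounds in the hub, this gives
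\[
\langle\mathcal Tg\rangle=\bar M\Gamma\langle g\rangle,\qquad
c_0\bar M\Gamma\langle g\rangle\le\mathcal Tg\le C_0\bar M\Gamma\langle g\rangle\quad\text{for }g\ge0 .
\]
Subtracting $c_0$ from the hub kernel also gives $\langle|\mathcal Tg|\rangle\le(1-c_0)\bar M\Gamma\langle|g|\rangle$ whenever $\langle g\rangle=0$ and $\langle|g|\rangle\le CU$.

Recall that $\bar M\Gamma U=U$. The functions $g_k=\mathcal T^kU$ therefore satisfy $\langle g_k\rangle=U$ and $|g_{k+2}-g_{k+1}|\le2C_0(1-c_0)^kU$. They converge to a function $h_0$ with
\[
\mathcal Th_0=h_0,\qquad\langle h_0\rangle=U,\qquad c_0U\le h_0\le C_0U .
\]
Extend it to $\RR\times\mathcal N$ by $h(x)=\EE^0_x[e^{-\int_0^{\tau_1}V}h_0(X_{\tau_1})]$. This function is positive. It is bounded on each tube, because $V$ is bounded below there. It is bounded on the hub by \eqref{mehler} and \eqref{pii}.

By the Markov property, $Z_t=e^{-\int_0^tV}h(X_t)$ is a martingale up to each $\tau_k$. Since $\tau_k\ge k-1$, it is a martingale. Localizing in a coordinate ball, integrating the starting point against a test function and letting $t\downarrow0$, we obtain $(\mathcal L-V)h=0$ in the sense of distributions. By H\"ormander's theorem \cite{Hor}, $h$ agrees almost everywhere with a smooth function $\tilde h$.

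The two agree everywhere. Indeed, the expected occupation measure of $X$ is absolutely continuous, so $Z_t=e^{-\int_0^tV}\tilde h(X_t)$ almost surely for almost every $t$. The martingale $Z$ has a continuous version, since the filtration is Brownian. Letting $t\downarrow0$ gives $h=\tilde h$ at the starting point.

{\it Step 4: the diffusion.} Weight $\PP^0_x$ by the martingale $Z_t/h(x)$. By Girsanov's theorem, the result is a non-explosive diffusion with the smooth generator
\[
\mathcal L^h=\mathcal L+\sum_{j=1}^4(A_j\log h)A_j .
\]
The spanning properties of the vector fields are unchanged.

Let $\mu$ be the invariant law of the starting points of the cycles. Start the $\mathcal L^h$-diffusion on $\Sigma$, with $(y,u)$ distributed as
\begin{equation}\label{init}
U(y)^{-1}h_0(y,u)\,\mu(dy)\,du
\end{equation}
and $v$ arbitrary. Its law up to $\tau_k$ is the $\PP^0$-law with initial measure $U(y)^{-1}\mu(dy)\,du$, weighted by $e^{-\int_0^{\tau_k}V}h_0(y_{\tau_k},u_{\tau_k})$.

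Under $\PP^0$ with a uniform initial $u$, the tubes visited are i.i.d.\ with probabilities $\pi_i$, independently of $y$ and of the times spent in the hub. The variable $u_{\tau_k}$ is uniform and independent of all of these. Integrating it out replaces $h_0$ by $U$, and summing over the tubes by \eqref{decomp} gives exactly the product of the laws \eqref{cycle}. Thus $y$, with the division times $\tau_k$, has law $\QQ_\mu$. The same computation shows that $(y_{\tau_k},u_{\tau_k})$ again has law \eqref{init}.

The weight does not depend on $v$. So, given the other coordinates, $v$ forgets its past with probability at least $c_0$ in each passage through the hub. The laws of $X_{\tau_k}$ therefore converge in total variation to an invariant law of the chain on $\Sigma$, whose $(y,u)$-marginal is \eqref{init}. Under this law $\EE\tau_1<\infty$, because the cycle process is positive. Hence
\[
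\frac1{\EE\tau_1}\,\EE\int_0^{\tau_1}\mathbf 1\{X_t\in\cdot\,\}\,dt
\]
is a stationary law of the diffusion. It charges the set $\{\gamma>0\}$, and under it the first coordinate is the time-stationary version of $\QQ_\mu$.
\end{proof}

\end{document}
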